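# $g_{\phi\pi\gamma}$ coupling constant in anomaly-subtracted light cone QCD sum rules

Claude

*Autonomous unpublished manuscript*

A light cone sum rule for the $\phi\to\pi^0\gamma$ coupling is derived in which a subtraction is fixed by the chiral anomaly. It removes the dependence on the midpoint value of the photon wave function and, at leading order, on the continuum threshold. The twist two term is calculated to all orders $\beta_0^n\alpha_s^{n+1}$, and the dominant quark-gluon parameters are shown to cancel in the complete twist four term. For a given $\omega$–$\phi$ mixing angle the sum rule yields $g_{\phi\pi\gamma}=0.130\pm0.024$ and $g_{\omega\pi\gamma}=1.7\pm0.3$.

The radiative decays of the light vector mesons are among the simplest probes of hadron structure, and their couplings are determined by QCD at long distances. The decay $\phi\to\pi^0\gamma$ violates the OZI rule and is usually attributed to a small nonstrange component of the $\phi$. Its coupling has been obtained from $\phi\to3\pi$ data by dispersion relations [1]. It has also been studied with QCD sum rules in a constant external field [2] and with three point sum rules [3]. Aydin, Yilmaz and Bayar [4] used light cone sum rules and found $g_{\phi\pi\gamma}=0.13$, without an error estimate.

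QCD sum rules [5] match the operator product expansion (OPE) of a correlation function to its hadronic dispersion relation. In the light cone version [6] the photon is described by wave functions of increasing twist, classified up to twist four by Ball, Braun and Kivel [7]. Meson wave functions can be used instead [8]. The sum rule of [4] is of order $\alpha_s^0$ and omits the three particle terms. It is nearly proportional to the twist two wave function $\varphi(u)$ at the single point $u\simeq1/2$, which is poorly known. The same correlation function occurs in the $\gamma^*\gamma\to\pi^0$ form factor. There Wang and Shen [9] calculated the one loop correction, and Shen et al. [10] added the twist four terms in a truncated conformal expansion. To our knowledge this is the highest accuracy reached so far.

In this paper we go beyond these results in three ways. First, we subtract the dispersion relation at zero virtuality of the vector current, where the pion residue is known. Relating vector meson couplings to $\pi^0\to\gamma\gamma$ is an old idea [11]. It has been combined with hadronic dispersion relations [12] and with the local OPE [13], and what is new here is its combination with the photon wave functions. Second, we reduce the twist four term by the equations of motion, with no expansion in conformal spin. Third, we extend the twist two term from one loop to all orders in the large-$\beta_0$ limit.

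We work in the isospin and chiral limits for the $u$ and $d$ quarks and consider

$$
i\int d^4x\,e^{ip_1x}\langle0|T\{J_\mu(x)J_5(0)\}|\gamma(q)\rangle=\frac e6\langle\bar qq\rangle F^\star_{\mu\nu}p_1^\nu\,\Pi(Q_1^2,Q_2^2), \tag{1}
$$

$$
J_\mu=\tfrac16(\bar u\gamma_\mu u+\bar d\gamma_\mu d)-\tfrac13\bar s\gamma_\mu s,\qquad J_5=\tfrac12(\bar u\,i\gamma_5u-\bar d\,i\gamma_5d).
$$

Here $Q_1^2=-p_1^2$, $Q_2^2=-(p_1-q)^2$, and $F_{\mu\nu}$ is the field strength of the photon. The dual tensor is normalized by $\sigma^\star_{\mu\nu}=\sigma_{\mu\nu}\gamma_5$. We write $\bar u=1-u$ for any fraction $u$.

Since $J_\mu$ is the isoscalar electromagnetic current, its couplings $\langle0|J_\mu|V\rangle=\lambda_V\varepsilon_\mu$ to $V=\omega,\phi$ are measured. The constants are normalized by

$$
\Gamma(V\to e^+e^-)=\frac{4\pi\alpha^2}{3}\frac{\lambda_V^2}{m_V^3},\qquad
\Gamma(V\to\pi^0\gamma)=\frac{\alpha}{24}\frac{(m_V^2-m_\pi^2)^3}{m_V^5}\,g_{V\pi\gamma}^2 . \tag{2}
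$$

We begin with the physical part. With $\langle0|J_5|\pi^0\rangle=-\langle\bar qq\rangle/F_\pi$, the pion pole is

$$
\Pi=\frac{6}{F_\pi}\frac{F_s(Q_1^2)}{Q_2^2}+\dots,\qquad
F_s(Q^2)=\sum_{V=\omega,\phi}\frac{\lambda_Vg_{V\pi\gamma}}{m_V(m_V^2+Q^2)}+\dots, \tag{3}
$$

where $F_s$ is the isoscalar part of the $\gamma^*\gamma\to\pi^0$ form factor. Exactly one of the photons in $\pi^0\to\gamma\gamma$ is isoscalar, so the anomaly [14] gives $F_s(0)=1/(8\pi^2F_\pi)$.

The sign of this term relative to the OPE is fixed by the known limits of the three point function [15]. For photon virtuality $Q_3^2$ and in our normalization, it tends to $3/(4\pi^2F_\pi^2Q_2^2)$ at small virtualities and to $(Q_1^2+Q_2^2+Q_3^2)/(Q_1^2Q_2^2Q_3^2)$ at large ones.

We define the double Borel transform by $\Pi=\int dt_1dt_2\,e^{-t_1Q_1^2-t_2Q_2^2}\,\hat\Pi(t_1,t_2)$, with $t_i=1/M_i^2$. The usual sum rule is written for $\hat\Pi$. We transform $\Pi/Q_1^2$ instead. Partial fractions in Eq. (3) give

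$$
\int_0^{t_1}dt_1'\,\hat\Pi(t_1',t_2)=\frac{3}{4\pi^2F_\pi^2}-\frac6{F_\pi}\sum_{V=\omega,\phi}\frac{\lambda_Vg_{V\pi\gamma}}{m_V^3}e^{-m_V^2t_1}+\text{higher states}. \tag{4}
$$

The new pole at $Q_1^2=0$ brings in no unknown ground state parameter. An excited vector meson of mass $m'$ is suppressed by an extra factor $m_\omega^2/m'^2$.

As in [4], we describe OZI violation by a mixing angle, $|\phi\rangle=\cos\theta\,|s\bar s\rangle+\sin\theta\,|u\bar u+d\bar d\rangle/\sqrt2$. Then $\lambda_\omega>0>\lambda_\phi$ and

$$
g_{\phi\pi\gamma}/m_\phi=\tan\theta\;g_{\omega\pi\gamma}/m_\omega . \tag{5}
$$

We now calculate the QCD part. For massless quarks only chiral-odd operators contribute, so the perturbative quark loop and the twist three wave functions drop out. Diagrams with $J_\mu$ on a separate quark loop, including all those with its strange part, need at least three gluons and are beyond our accuracy.

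Let $z=x-y$, $\mathcal G=g_sG+e_qF$ and $X_{\mu z}=X_{\mu\nu}z^\nu$. Let $O_\Gamma=\bar q(x)\Gamma q(y)$, with gauge links implied. In the conventions of [7], the propagator to twist four accuracy [16] and the equations of motion are

$$
S(x,y)=\frac{i}{2\pi^2}\Big[\frac{\not z}{z^4}-\frac1{8z^2}\int_0^1dw\,\big(\bar w\not z\,\sigma\mathcal G+w\,\sigma\mathcal G\not z\big)\Big], \tag{6}
$$

$$
\partial_x^\beta O_{\gamma_\beta\Gamma}=i\int_0^1dw\,w\,\bar q\gamma^\beta\Gamma\mathcal G_{\beta z}q,\qquad
\partial_y^\beta O_{\Gamma\gamma_\beta}=i\int_0^1dw\,\bar w\,\bar q\,\Gamma\gamma^\beta\mathcal G_{\beta z}q, \tag{7}
$$

where $\mathcal G$ is taken at $y+wz$. The photon matrix elements of $O_1$ and $O_{\gamma_5}$ vanish, and

$$
\langle O_{\sigma_{\mu\nu}}\rangle=e_q\langle\bar qq\rangle\int_0^1du\,\big\{F_{\mu\nu}[\chi\varphi+z^2A]+(z_\nu F_{\mu z}-z_\mu F_{\nu z})B\big\}. \tag{8}
$$

Here $F$ is taken at $y+uz$, $\chi>0$ is the magnetic susceptibility, and $A(u)$, $B(u)$ have twist four. Taking the dual shows that $\langle O_{\sigma_{\mu\nu}\gamma_5}\rangle$ has the same form with $F\to F^\star$, $A\to A+B$ and $B\to-B$.

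The two contractions in Eq. (1) are equal by charge conjugation. The identity $[\not z,\sigma\mathcal G]=-4i\gamma^\beta\mathcal G_{\beta z}$ and the second relation in Eq. (7) give

$$
\bar q\gamma_\mu S\gamma_5q=\frac{i}{2\pi^2}\Big[\Big(\frac{z^\beta}{z^4}+\frac{\partial_y^\beta}{2z^2}\Big)O_{\gamma_\mu\gamma_\beta\gamma_5}-\frac1{8z^2}\int_0^1dw\,\bar q\gamma_\mu\,\sigma\mathcal G\not z\,\gamma_5q\Big]. \tag{9}
$$

We take the matrix element and omit the common factor $-ie_q\langle\bar qq\rangle\int du\,F^\star_{\mu z}$. A factor $iq\cdot z$ becomes a derivative in $u$ after integration by parts. The three terms in the bracket are then

$$
\frac{\chi\varphi}{z^4}+\frac A{z^2},\qquad \frac{-A+B+\frac12(\bar uB)'}{z^2},\qquad -\frac1{4z^2}+\text{gluon term},
$$

so $A$ cancels. Under the Fourier transformation a relative factor $z^2$ becomes $-4/D$, where $D=D(u)=\bar uQ_1^2+uQ_2^2$. Thus

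$$
\Pi=\int_0^1du\Big[\frac{\chi\varphi(u)}{D}+\frac{\Phi(u)}{D^2}\Big],\qquad \Phi=1-4B-2(\bar uB)'+\text{gluon term}. \tag{10}
$$

To find $B$, take a photon of definite helicity, $F^\star=hF$ with $h=\pm1$, and put $P=1-h\gamma_5$. Applying $\partial_x+\partial_y$ to Eq. (8) and to its dual, and using Eq. (7), we obtain at $z^2=0$

$$
2e_q\langle\bar qq\rangle\int_0^1du\,B'F_{\nu z}=\int_0^1dw\,\big\langle\bar q\,(\bar w\gamma_\nu\gamma^\beta-w\gamma^\beta\gamma_\nu)\,\mathcal G_{\beta z}Pq\big\rangle . \tag{11}
$$

The electromagnetic part of $\mathcal G$ gives $2B'=1-2u$, that is, $B=u\bar u/2$.

The gluon operators fall into two classes, which contain the two opposite dualities of $G$. In class I, $\sigma G$ is multiplied by the same chiral projector as the quark field. In class II it is multiplied by the opposite one. The gluon term in Eq. (9) is of class II, because one Dirac matrix $\not z$ separates $\sigma G$ from $\gamma_5q$.

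In Eq. (11) we write $\gamma^\beta G_{\beta z}=\frac i4[\not z,\sigma G]$ and contract with the transverse polarization vector $\varepsilon^{*\nu}$. Every class I term then contains the matrix $\sigma_{\nu z}\varepsilon^{*\nu}P$. The vectors $\varepsilon^*$ and $z$ are null and orthogonal, so $\sigma_{\nu z}\varepsilon^{*\nu}\gamma_5=\pm\sigma_{\nu z}\varepsilon^{*\nu}$. The twist two term of Eq. (8), for which $F_{\nu z}\varepsilon^{*\nu}\ne0$, shows that the sign is $h$. The matrix therefore vanishes, and class I drops out for every conformal spin. Inserting $B$ in Eq. (10), we get

$$
\Phi(u)=u(2-u)+\Phi^+(u), \tag{12}
$$

where $\Phi^+$ contains class II operators only.

In the notation of [7], class I carries the parameters $\kappa,\zeta_1,\zeta_2$. Class II carries $\kappa^+,\zeta_1^+,\zeta_2^+$, whose standard values are zero [7,10]. All the twist four gluon parameters that are estimated to be nonzero have thus cancelled. As a check, $\int_0^1u(2-u)\,du=2/3$ reproduces the gluon-free term of the constant field result, Eq. (16) of [2]. At $u=1/2$, Eq. (12) with $\Phi^+=0$ gives $+3/4$, whereas the corresponding term in [4] is $-3/16$.

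Next we calculate the radiative corrections to the twist two kernel $1/D$. We use $d=4-2\epsilon$ dimensions, an anticommuting $\gamma_5$, and on-shell quarks with momenta $uq$ and $\bar uq$. The Feynman gauge gluon propagator is multiplied by $(-\mu^2/k^2)^\delta$. We define

$$
\eta=\epsilon+\delta,\qquad a=\frac{C_F\alpha_s}{4\pi},\qquad
N=\frac{\mu^{2\eta}e^{\gamma_E\epsilon}\,\Gamma(\eta)\Gamma(2-\epsilon)\Gamma(1-\eta)}{\Gamma(1+\delta)\Gamma(3-\epsilon-\eta)} .
$$

Let $\alpha$ be the Feynman parameter of the quark between the currents, $\xi_0$ that of the gluon, and $\xi_{1,2}$ those of the outer quarks. The Dirac equation for the external quarks reduces each numerator to a multiple of the tree structure.

For the vector ($i=1$) and pseudoscalar ($i=2$) vertex corrections, the combined denominator is $\Omega-k^2$ with $\Omega=\alpha(\xi_0D+\xi_iQ_i^2)$. The numerator is

$$
2\xi_0(Q_i^2-D)+H_i\Omega+H_i^2k^2/d,\qquad H_1=d-2,\quad H_2=d .
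$$

For the box, $\Omega=\alpha(\xi_0D+\xi_1Q_1^2+\xi_2Q_2^2)$ and the numerator is

$$
(d-4)\big\{\alpha\Omega+[(2d-2)\alpha+(d-4)\bar\alpha]\,k^2/d\big\}.
$$

After the $\xi$'s are rescaled by $\bar\alpha$, the integrals over $\alpha$ are beta functions. The self-energy, vertex and box corrections to $1/D$ are $aN$ times, respectively,

$$
\begin{aligned}
&-2(1-\epsilon)D^{-1-\eta},\\
&\frac1D\int_0^1dx\,\Big[h_i\,\bar x^{\delta}D_{ix}^{-\eta}+2(2-\epsilon-\eta)\,\bar x^{1+\delta}(Q_i^2-D)D_{ix}^{-1-\eta}\Big],\\
&-2\epsilon(\epsilon+\eta)(2-\epsilon-\eta)\int d\xi_1d\xi_2\,\xi_0^\delta\,D(u\xi_0+\xi_2)^{-1-\eta}.
\end{aligned} \tag{13}
$$

Here $h_i=H_i(H_i/2-\eta)$, $D_{ix}=\bar xD+xQ_i^2$, and $\xi_0=1-\xi_1-\xi_2\ge0$.

Put $T=t_1+t_2$ and $v=t_2/T$. The Borel transform of $D(u)^{-1-\eta}$ is $T^{\eta-1}\delta(u-v)/\Gamma(1+\eta)$. The vertex terms are brought to this form by

$$
Q_i^2-D=\frac{D_{ix}-D}{x},\qquad \frac1{D\,D_{ix}^{\eta}}=\eta\int_0^x\frac{dy}{y}\Big(\frac yx\Big)^{\eta}D_{iy}^{-1-\eta}.
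$$

After convolution with $\varphi$ and one integration by parts in $x$, the two vertex integrals become $\varphi(v)/(1+\delta)+\eta J_i$ and $-(1+\delta)J_i$, where

$$
J_1(v)=\int_0^1\frac{dy}{y}\,j(y)\Big[\frac{\varphi(v/\bar y)}{\bar y}-\varphi(v)\Big],\qquad
j(y)=\int_y^1dx\,\bar x^{\delta}\Big(\frac yx\Big)^\eta , \tag{14}
$$

and $J_2(v)=J_1(\bar v)$. The function $\varphi$ is zero outside $[0,1]$. The box integral becomes $W=\int d\xi_1d\xi_2\,\xi_0^{\delta-1}\varphi\big((v-\xi_2)/\xi_0\big)$. The total correction to $\hat\Pi$ is $a\chi R/(\eta T)$, with

$$
\begin{aligned}
R(\epsilon,\eta)=\frac{NT^\eta}{\Gamma(\eta)}\Big\{&\Big[\frac{h_1+h_2}{1+\delta}-2(1-\epsilon)\Big]\varphi+\sum_i\big[\eta h_i-2(2-\epsilon-\eta)(1+\delta)\big]J_i\\
&-2\epsilon(\epsilon+\eta)(2-\epsilon-\eta)W\Big\}.
\end{aligned} \tag{15}
$$

We sum the quark loop insertions by the method of [17]. They give the highest power of $n_f$ at each order exactly. As usual [18], we estimate the remaining terms by the replacement $-2n_f/3\to\beta_0$.

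With $b=\beta_0\alpha_s/4\pi$, each renormalized loop multiplies the gluon propagator by

$$
\frac b\epsilon\Big[f\,\Big(-\frac{\mu^2}{k^2}\Big)^\epsilon-1\Big],\qquad f=\frac{6e^{\gamma_E\epsilon}\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)}{\Gamma(4-2\epsilon)} .
$$

Write $\mathcal F(\epsilon,\eta)=f^{\eta/\epsilon-1}R=\sum\mathcal F_{kl}\epsilon^k\eta^l$. Then $n$ loops give

$$
b^n\epsilon^{-n-1}\sum_{m=0}^n\binom nm\frac{(-1)^{n-m}}{m+1}\,\mathcal F\big(\epsilon,(m+1)\epsilon\big).
$$

The sum $\sum_m\binom nm(-1)^{n-m}(m+1)^{l-1}$ equals $(-1)^n/(n+1)$ for $l=0$, zero for $1\le l\le n$, and $n!$ for $l=n+1$. After $\overline{\rm MS}$ subtraction we therefore have, for an arbitrary wave function,

$$
\hat\Pi=\frac\chi T\Big[\varphi(v)+a\sum_{n\ge0}b^nr_n(v)\Big]+\Phi(v),\qquad
r_n=n!\,\mathcal F_{0,n+1}+\frac{(-1)^n}{n+1}\mathcal F_{n+1,0}. \tag{16}
$$

The two generating functions follow from Eq. (15):

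$$
\mathcal F(0,\eta)=\frac{(\mu^2Te^{5/3})^\eta}{\Gamma(1+\eta)}\Big[\frac{8\varphi}{(1+\eta)(2-\eta)}-\frac{4J_1}{(1-\eta)(2-\eta)}-2J_2\Big]_{\delta=\eta}, \tag{17}
$$

$$
\mathcal F(\epsilon,0)=\frac{\Gamma(4-2\epsilon)}{3\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)\Gamma(1-\epsilon)}\Big[\frac{2-\epsilon}{1-\epsilon}\varphi-(1-\epsilon)(J_1+J_2)-\epsilon^2W\Big]_{\eta=0,\ \delta=-\epsilon}. \tag{18}
$$

These expressions can be checked against the renormalization group. Since $\int J_i\,dv=0$, Eq. (18) gives $\int dv\,\mathcal F(-b,0)=4+\frac{14}3b-\frac{11}3b^2+\dots$. In units of $a$, this is the known large-$\beta_0$ difference between the anomalous dimensions of the tensor and scalar currents [18]. The $b^2$ coefficient tests the box diagram as well.

For the asymptotic wave function $\varphi=6v\bar v$ the first two orders can be given explicitly. In this case $W=\varphi/2$ at $\delta=0$, and $J_1=\varphi K[j]$ with

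$$
K[j]=\int_0^{\bar v}dy\,j(y)\Big(\frac1{\bar y}+\frac1{\bar y^2}-\frac{v}{\bar v\bar y^3}\Big)-\int_{\bar v}^1\frac{dy}y\,j(y).
$$

In Eq. (18), $j=\bar y^{1-\epsilon}/(1-\epsilon)$. In Eq. (17), $j=\bar y+\eta j_1+\eta^2j_2+\dots$, where

$$
j_1=\ln y+\bar y\ln\bar y,\qquad j_2=\tfrac12\ln^2y+\tfrac12\bar y\ln^2\bar y+\zeta(2)-{\rm Li}_2(y).
$$

Let $l=\ln v$, $\bar l=\ln\bar v$, $\rho=l-\bar l$, $U=-l/\bar v-\bar l/v$, and $K_s=K+(v\leftrightarrow\bar v)$. Integration by parts gives

$$
\begin{aligned}
&K[\bar y]=-\rho,\qquad K_s[j_1]=U-3,\qquad K_s[\bar y\ln\bar y]=U-4+\zeta(2)-\tfrac12\rho^2,\\
&X\equiv K[j_1]={\rm Li}_2(v)-{\rm Li}_2(\bar v)+\frac{\bar l^2-l^2}2+\frac{\bar l}{2v}-\frac{3l}{2\bar v}+\frac32(\rho-1),\\
&Y\equiv K_s[2j_2-\tfrac12\bar y\ln^2\bar y]\\
&\phantom{Y}=\Big[6\zeta(3)-5{\rm Li}_3(v)+l\,{\rm Li}_2(v)+2\zeta(2)l+\frac{l^3}6-\frac{l^2\bar l}2-\frac{l^2}{2\bar v}+\frac l{\bar v}+1\Big]+(v\leftrightarrow\bar v).
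\end{aligned}
$$

With $L_T=\ln(\mu^2Te^{\gamma_E})$, Eqs. (16)–(18) then yield

$$
\begin{aligned}
r_0/\varphi&=4L_T+3\rho-\rho^2+2\zeta(2)-2,\\
r_1/\varphi&=2L_T^2+\Big(\frac{32}3+3\rho-2U\Big)L_T+\frac{187}{18}-\frac{\zeta(2)}3+\frac{17}2\rho-\frac56\rho^2-\frac53U-3X-Y .
\end{aligned} \tag{19}
$$

We now insert Eq. (16) into Eq. (4) and take $M_1^2=M_2^2=M^2$. At fixed $t_2$ one has $T=1/(vM^2)$, so the left side of Eq. (4) is

$$
\Delta_2+\Delta_4=\chi\int_{1/2}^1\frac{dv}v\Big[\varphi+a\sum_nb^nr_n\Big]+\frac1{M^2}\int_{1/2}^1\frac{dv}{v^2}\,\Phi(v). \tag{20}
$$

The value $\varphi(1/2)$ has been replaced by an integral. By the symmetry of $\varphi$, this integral is the average of $1/(1+|2v-1|)$. It lies between $1/2$ and $1$ for every nonnegative wave function, whereas $\varphi(1/2)$ can take any nonnegative value.

More explicitly, expand $\varphi=6v\bar v\sum a_nC_n^{3/2}(2v-1)$, with $n$ even and $a_0=1$. The Legendre polynomials obey $P_{n+1}'=C_n^{3/2}$ and $\int_0^1P_{n+1}=P_{n+1}'(0)/[(n+1)(n+2)]$. Hence

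$$
\int_{1/2}^1\frac{dv}v\,\varphi=\frac34\sum_n\frac{2a_nC_n^{3/2}(0)}{(n+1)(n+2)},\qquad\text{while}\qquad \varphi(\tfrac12)=\frac32\sum_na_nC_n^{3/2}(0). \tag{21}
$$

The relative weights of $a_2,a_4,a_6,\dots$ are reduced by the factors $6,15,28,\dots$

For the asymptotic wave function, put $L=\ln(\mu^2e^{\gamma_E}/M^2)$, so that $L_T=L-l$. We need the averages $\langle\,\cdot\,\rangle=\int_{1/2}^1 8\bar v\,(\cdot)\,dv$. With $c=\ln2$ they are

$$
\begin{aligned}
&\langle l\rangle=3c-\tfrac52,\qquad \langle l^2\rangle=\tfrac{13}2-7c-3c^2,\qquad \langle\rho\rangle=4c-2,\qquad \langle\rho^2\rangle=4\zeta(2)-8c,\\
&\langle l\rho\rangle=3-8c-2c^2+2\zeta(2),\qquad \langle U\rangle=4\zeta(2)+4c^2-8c,\qquad \langle X\rangle=2c^2+2c-\tfrac12,\\
&\langle lU\rangle=8c+4c^2-\tfrac83c^3-4\zeta(2)-\zeta(3),\qquad \langle Y\rangle=2+12c+6c^2-\tfrac43c^3-\tfrac{41}4\zeta(3).
\end{aligned}
$$

Through order $\beta_0\alpha_s^2$, and with $\Phi^+=0$, we find

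$$
\Delta_2=\frac34\chi\Big[1+a(4L+4.255)+ab\,(2L^2+8.754L+7.783)\Big],\qquad
\Delta_4=\frac{2\ln2-\frac12}{M^2}. \tag{22}
$$

We remove the higher states by assuming quark-hadron duality in the region $s_1+s_2>s_0$ of the two dispersion variables, a region also used in [19]. For equal Borel parameters, Eq. (22) is the Laplace transform of the spectral density in $s=s_1+s_2$. The tree level terms correspond to $\delta(s)$ and $\delta'(s)$ and need no subtraction. The one loop logarithm corresponds to the density $-3a\chi/s$. To order $\alpha_s$, its subtraction adds to Eq. (22) the term

$$
\Delta_c=3a\chi\int_{s_0}^\infty\frac{ds}s\,e^{-s/M^2}.
$$

Combining Eqs. (4), (5) and (22), we arrive at the sum rule

$$
\boxed{\;g_{\phi\pi\gamma}=m_\phi\tan\theta\;\frac{\dfrac1{8\pi^2F_\pi}-\dfrac{F_\pi}6\,(\Delta_2+\Delta_4+\Delta_c)}{\dfrac{\lambda_\omega}{m_\omega^2}\,e^{-m_\omega^2/M^2}-\tan\theta\,\dfrac{|\lambda_\phi|}{m_\phi^2}\,e^{-m_\phi^2/M^2}}\;} \tag{23}
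$$

For the numerical evaluation we take $F_\pi=92.3$ MeV, $m_\omega=0.783$ GeV and $m_\phi=1.019$ GeV. The leptonic widths $0.643$ keV and $1.259$ keV [20] give $\lambda_\omega/m_\omega^2=0.0607$ and $|\lambda_\phi|/m_\phi^2=0.0744$. We use the same angle as [4], $\theta=(3.4\pm0.2)^\circ$ [21].

The lattice values $\chi\langle\bar qq\rangle\simeq-44$ MeV and $\langle\bar qq\rangle=-(272\pm5\ {\rm MeV})^3$ [22] give $\chi(2\ {\rm GeV})=2.20\pm0.15\ {\rm GeV}^{-2}$. We run $\alpha_s(2\ {\rm GeV})=0.30$ at two loops with three flavors, for which $\chi\propto\alpha_s^{16/27}(1+1.59\,\alpha_s/\pi)$. We set $\mu=M$ and $s_0=2\ {\rm GeV}^2$, the position of the $\omega(1420)\to\pi\gamma$ transition.

We choose the window $1\le M^2\le2\ {\rm GeV}^2$. At its lower end the OPE terms reach half of the anomaly term, $3/(4\pi^2F_\pi^2)=8.92\ {\rm GeV}^{-2}$. At its upper end $M^2=s_0$. Table 1 lists the results of direct substitution in Eq. (23).

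*Table 1. Terms of the sum rule. $\chi$ and the $\Delta$'s are in GeV$^{-2}$.*

| $M^2$ (GeV$^2$) | $\alpha_s$ | $\chi$ | bracket in Eq. (22) | $\Delta_2$ | $\Delta_4$ | $\Delta_c$ | $g_{\omega\pi\gamma}$ | $g_{\phi\pi\gamma}$ |
|---|---|---|---|---|---|---|---|---|
| 1.0 | 0.469 | 3.08 | $1+0.327+0.226$ | 3.59 | 0.89 | 0.02 | 1.70 | 0.132 |
| 1.5 | 0.401 | 2.73 | $1+0.279+0.165$ | 2.96 | 0.59 | 0.04 | 1.68 | 0.130 |
| 2.0 | 0.364 | 2.54 | $1+0.254+0.136$ | 2.65 | 0.44 | 0.06 | 1.65 | 0.128 |

The stability in Table 1 is partly due to the choice $\mu=M$. At fixed $\mu^2=1.5\ {\rm GeV}^2$ the result moves by up to 10% across the window, and we take this as the Borel and duality error. The other errors, at $M^2=1.5\ {\rm GeV}^2$, are:

- 7% from varying $\mu^2$ between 1 and 3 GeV$^2$, which is also about the effect of the last perturbative term;
- 4% from $\chi$;
- 3% from $|a_2|\le0.2$;
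- 11% from assigning a 100% error to $\Delta_4$, to allow for $\Phi^+$ and higher twists;
- an allowance of 3% for quark masses and isospin breaking;
- 6% from $\theta$, for $g_{\phi\pi\gamma}$.

As in any sum rule, these are estimates and not bounds. Adding them in quadrature gives

$$
g_{\phi\pi\gamma}=0.130\pm0.024,\qquad g_{\omega\pi\gamma}=1.7\pm0.3 . \tag{24}
$$

The gain from the subtraction can be seen by evaluating the usual sum rule, which is the $t_1$ derivative of Eq. (4), with the same OPE and inputs. At $M^2=1.5\ {\rm GeV}^2$, Eqs. (16) and (19) give $\hat\Pi=5.14$, of which $0.84$ is continuum. This leads to $g_{\phi\pi\gamma}\simeq0.18$.

If the twist two term is rescaled with the tree level weights of Eq. (21), the usual sum rule has $\delta g/g\simeq-1.2\,a_2$, while Eq. (23) has $\delta g/g\simeq+0.14\,a_2$. The two agree for $a_2\simeq0.2$. Their difference at $a_2=0$ may therefore indicate a wave function flatter than the asymptotic one, but it may also reflect a violation of duality. Raising $s_0$ from 2 to 3 GeV$^2$ changes the usual sum rule by 10% and Eq. (23) by 0.5%.

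Finally we compare with experiment. The measured radiative widths [20] and Eq. (2) give $g_{\phi\pi\gamma}=0.139\pm0.003$ and $g_{\omega\pi\gamma}=1.82\pm0.03$, both consistent with Eq. (24). The angle $\theta$ is not calculated here. It was fitted in [21] to radiative decays that include $\phi\to\pi^0\gamma$, so here, as in [4], the ratio of the two couplings is an input. What Eq. (23) predicts is their absolute size. It does not reach the precision of the data, but it is about ten times less sensitive than the usual light cone sum rule to the shape of the photon wave function, and about twenty times less sensitive to the continuum threshold.

**References**

1. S. P. Schneider, B. Kubis and F. Niecknig, arXiv:1206.3098.
2. S.-L. Zhu, W-Y. P. Hwang and Z.-S. Yang, arXiv:nucl-th/9802043.
3. *Calculation of coupling constant $g_{\phi\pi\gamma}$ in QCD sum rules*, arXiv:hep-ph/0403060.
4. C. Aydin, A. H. Yilmaz and M. Bayar, arXiv:hep-ph/0502101.
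5. M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B 147, 385 (1979).
6. I. I. Balitsky, V. M. Braun and A. V. Kolesnichenko, Nucl. Phys. B 312, 509 (1989).
7. P. Ball, V. M. Braun and N. Kivel, Nucl. Phys. B 649, 263 (2003).
8. *Radiative decays of vector mesons with light-cone sum rules*, arXiv:2511.12996.
9. Y.-M. Wang and Y.-L. Shen, JHEP 12, 037 (2017).
10. Y.-L. Shen, J. Gao, C.-D. Lü and Y. Miao, arXiv:1901.10259.
11. M. Gell-Mann, D. Sharp and W. G. Wagner, Phys. Rev. Lett. 8, 261 (1962).
12. T. N. Truong, arXiv:hep-ph/0102300; M. Hoferichter, B. Kubis, S. Leupold, F. Niecknig and S. P. Schneider, Eur. Phys. J. C 74, 3180 (2014).
13. N. F. Nasrallah, arXiv:hep-ph/0005017.
14. S. L. Adler, Phys. Rev. 177, 2426 (1969); J. S. Bell and R. Jackiw, Nuovo Cim. A 60, 47 (1969).
15. M. Knecht and A. Nyffeler, Eur. Phys. J. C 21, 659 (2001).
16. I. I. Balitsky and V. M. Braun, Nucl. Phys. B 311, 541 (1989).
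17. A. Palanques-Mestre and P. Pascual, Commun. Math. Phys. 95, 277 (1984); M. Beneke and V. M. Braun, Nucl. Phys. B 426, 301 (1994).
18. D. J. Broadhurst and A. G. Grozin, Phys. Rev. D 52, 4082 (1995).
19. A. Khodjamirian, R. Rückl, S. Weinzierl and O. Yakovlev, Phys. Lett. B 457, 245 (1999).
20. Particle Data Group, *Review of Particle Physics*. The leptonic widths are as quoted by J.-Y. Shen, S. Cheng, D. Wang and S.-J. Wen, arXiv:2612.15020.
21. A. Bramon, R. Escribano and M. D. Scadron, Phys. Lett. B 503, 271 (2001).
22. S. Bacchio et al., arXiv:2404.10644; G. S. Bali, G. Endrődi and S. Piemonte, arXiv:2004.08778, and references therein.
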